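\documentclass[3p,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\bfU}{\mathbf{U}}
\newcommand{\bfW}{\mathbf{W}}
\newcommand{\bfone}{\mathbf{1}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\rmT}{\mathrm{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ECTFF}{\operatorname{ECTFF}}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
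\newtheorem{definition}[theorem]{Definition}

\begin{document}
\begin{frontmatter}
\title{Equichordal tight fusion frames exist for almost all parameters\\ allowed by Gerzon's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An equichordal tight fusion frame (ECTFF) is an optimal packing of $N$ subspaces of dimension $R$ in $\bbC^D$ that attains the simplex bound. The basic problem about these objects is to decide for which $(D,N,R)$ they exist. Gerzon's bound requires $N\leq D^2$, and a comparison of equations with unknowns suggests that they should be exceptional once $N$ exceeds about $4R(D-R)$. We show that Gerzon's bound is asymptotically the only obstruction: for every $\eps>0$ and every sufficiently large $D$, an ECTFF exists whenever both $R/D$ and $N/D^2$ lie in $[\eps,1-\eps]$. No arithmetic condition is needed. The proportion of pairs $(N,R)$ allowed by Gerzon's bound that are realized therefore tends to one, although the defining equations are overdetermined for a third of them. We also show that the real Gerzon bound is asymptotically sharp for every limiting value of $R/D$. The proof generalizes difference families to sparse projections, and then packs the supports of many such projections into a complete graph.
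\end{abstract}

\begin{keyword}
simplex bound \sep tight fusion frame \sep equichordal \sep Gerzon's bound \sep graph packing
\MSC[2020] 42C15
\end{keyword}
\end{frontmatter}

\section{Introduction}

Let $\bbF$ be $\bbR$ or $\bbC$, and let $\{\bfP_n\}_{n=1}^N$ be the orthogonal projections onto $N>1$ subspaces of $\bbF^D$, each of dimension $R$, where $0<R<D$. The squared \textit{chordal distance} between two of these subspaces is $R-\Tr(\bfP_{n_1}\bfP_{n_2})$. The \textit{simplex bound} of Conway, Hardin and Sloane~\cite{CHS} limits how far apart they can be:
\begin{equation}
\label{eq.simplex}
\max_{n_1\neq n_2}\Tr(\bfP_{n_1}\bfP_{n_2})\geq\tfrac{R(NR-D)}{D(N-1)}.
\end{equation}
Equality holds precisely when the subspaces are equidistant and $\sum_n\bfP_n$ is a multiple of the identity. They then form an \textit{equichordal tight fusion frame}, or $\ECTFF(D,N,R)$, and are an optimal code in the Grassmannian. We take $\bbF=\bbC$ unless we call the ECTFF \textit{real}. The projections of an ECTFF are linearly independent, which gives \textit{Gerzon's bound}: $N\leq D^2$, and $N\leq\frac12D(D+1)$ in the real case.

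The \textit{existence problem} asks which $(D,N,R)$ occur. Fickus, Mayo and Watson~\cite{FMW} use Naimark and spatial complements to reduce it to \textit{minimal} triples, those with $\frac{2D}N\leq R\leq\frac D2$, and catalog the minimal triples that were known to occur. Their infinite families come from equiangular tight frames, block designs, difference families and the like, and so have parameters of special arithmetic forms. The recent paper~\cite{BFJM} lists later constructions and describes the problem as largely open. Gerzon's bound is attained with $R=\frac{D\pm1}2$ for certain primes $D$ in the real case~\cite{CHRSS}, and for all odd $D$ in the complex case~\cite{Appleby}. Its attainment with $R=1$ is the subject of Zauner's conjecture~\cite{Zauner}. In every published family known to us in which $N$ has order $D^2$, the ratio $\frac RD$ tends to $0$, $\frac12$ or $1$.

Cohn, Kumar and Minton~\cite{CKM} take a different approach. They give computer-assisted proofs that many small real ECTFFs exist, and explain them by an excess of unknowns over equations. The complex version of their count assigns to the set of all $\ECTFF(D,N,R)$, modulo unitary equivalence, the expected dimension
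\begin{equation}
\label{eq.count}
2(DNR-D^2-NR^2)-\tfrac12N(N-3)+2.
\end{equation}
When $R\sim aD$ and $N\sim bD^2$, this is negative, and of order $D^4$, as soon as $b>4a(1-a)$. That inequality holds on one third of the unit square. For small $a$, it holds for all but a small fraction of the values of $N$ that Gerzon's bound allows.

In this paper, we show that neither arithmetic nor the count~\eqref{eq.count} restricts ECTFFs in the large. For every $\eps>0$ and every sufficiently large $D$, we prove that
\begin{equation}
\label{eq.main}
\eps\leq\tfrac RD\leq1-\eps
\ \text{ and }\
\eps\leq\tfrac N{D^2}\leq1-\eps
\quad\Longrightarrow\quad
\text{an }\ECTFF(D,N,R)\text{ exists.}
\end{equation}
This settles the existence problem for all but a vanishing proportion of the triples that satisfy Gerzon's bound.

The key idea is to make almost all of the equations hold automatically. We modulate a sparse real projection by the additive characters of a finite field. The resulting subspaces are equidistant if the squared entries of the projection satisfy a weighted form of the difference family condition. If two such projections have disjoint off-diagonal supports, then every distance between their two orbits is determined by their diagonals. To approach Gerzon's bound, we must obtain nearly one subspace from each nonzero entry, and use nearly every entry of a $D\times D$ matrix. A graph packing theorem takes care of the second requirement. Most of our work goes into meeting the first while keeping every equation exact.

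Section~2 collects notation and the known results that we need. In Section~3 we explain how to assemble an ECTFF from sparse projections, and in Section~4 we construct these projections; see Theorems~\ref{thm.glue} and~\ref{thm.balanced}. In Section~5 we prove~\eqref{eq.main}, along with a real analog for special $D$ and $N$; see Theorem~\ref{thm.main} and Corollary~\ref{cor.density}.

\section{Preliminaries}

Let $[D]:=\{1,\dotsc,D\}$, and let $\bfone$ be an all-ones vector. All projections are orthogonal. The \textit{graph} of a real projection $\bfP$ has the row indices of $\bfP$ as its vertices, with distinct $x$ and $y$ adjacent when $\bfP(x,y)\neq0$. This edge has \textit{weight} $\bfP(x,y)^2$. If $\bft$ is the diagonal of $\bfP$, then $\bfP^2=\bfP$ shows that the edges at $x$ have total weight
\begin{equation}
\label{eq.row}
\sum_{y\neq x}\bfP(x,y)^2=\bft(x)[1-\bft(x)].
\end{equation}
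To \textit{rotate} a set of vertices is to conjugate $\bfP$ by an orthogonal matrix that acts on those coordinates only. This affects only the rows and columns of that set. If the set is independent and $\bft$ is constant on it, then it remains independent and $\bft$ is unchanged.

We use the following standard facts.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item Every vector with entries in $[0,1]$ and integer sum is the diagonal of a real projection~\cite{Horn}.
\item The vertices of a graph of maximum degree less than $K$ can be partitioned into $K$ independent sets whose sizes differ by at most one~\cite{HS}.
\item If the positive integers $a_1<\dotsb<a_K$ have greatest common divisor $1$, then every integer greater than $2a_K^2/K$ is a sum of them, with repetition allowed~\cite{EG}.
\item For any $K$ vectors of norm at most $1$ in $\bbR^n$, some orthogonal matrix maps them to vectors whose squared entries are all at most $\frac2n\log(4nK)$.
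\end{enumerate}
For (d), take a random orthogonal matrix and apply a union bound, recalling that a given entry of a random unit vector exceeds $s$ in modulus with probability at most $2e^{-ns^2/2}$.

We also need the following special case of a theorem of Ehard and Joos (Theorem~1.3 in the arXiv version of~\cite{EJ}), which refines one of Kim, K\"uhn, Osthus and Tyomkyn~\cite{KKOT}. Here the host graph is complete, and (i) and (ii) come from their ``set testers'' and ``vertex testers,'' respectively.

\begin{theorem}[\cite{EJ}]
\label{thm.packing}
Let $\alpha>0$, and let $D$ be sufficiently large in terms of $\alpha$. Let $\Gamma_1,\dotsc,\Gamma_V$ be $V\leq D$ graphs on $D$ vertices each, with maximum degrees at most $\frac1\alpha$ and at most $(1-\alpha)\binom D2$ edges in total. Let $\calZ_v$ be a set of $\zeta_vD$ vertices of $\Gamma_v$. Then the vertex sets can be identified with $[D]$ so that the graphs are pairwise edge-disjoint and:
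\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\#(\bigcap_{v\in\calS}\calZ_v)$ is within $\alpha D$ of $D\prod_{v\in\calS}\zeta_v$ whenever $1\leq\#(\calS)\leq\frac1\alpha$;
\item every member of $[D]$ lies in at least $\sum_v\zeta_v-\alpha D$ of the sets $\calZ_v$.
\end{enumerate}
\end{theorem}

Finally, we follow Wilson's method~\cite{Wilson} of placing differences in prescribed cyclotomic classes. We use it in the following form, a routine consequence of Weil's bound.

\begin{theorem}
\label{thm.Weil}
Let the prime power $Q$ be sufficiently large in terms of $E$ and $K$, where $E$ divides $Q-1$. Given $K$ nonzero, pairwise nonproportional linear forms $\ell_k$ over $\bbF_Q$, there is a point at which each $\ell_k$ takes a value in a prescribed coset of the index-$E$ subgroup of $\bbF_Q^\times$.
\end{theorem}

\begin{proof}
Fewer than $Q$ hyperplanes cannot cover the space. Thus there is a point $a$ at which no $\ell_k$ vanishes, and then a point $b$ for which the numbers $s_k:=-\ell_k(b)/\ell_k(a)$ are distinct. We have $\ell_k(sa+b)=\ell_k(a)(s-s_k)$. Weil's bound~\cite[Theorem~5.41]{LN} gives $|\sum_s\prod_k\chi_k(s-s_k)|\leq K\sqrt Q$ for multiplicative characters $\chi_k$ that are not all trivial. Expanding the indicator of each coset in characters, we find that $QE^{-K}+O(K\sqrt Q)$ values of $s$ succeed.
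\end{proof}

\section{Equichordal tight fusion frames from balanced projections}

For a prime power $Q$, let $Q^*$ be the number of sets $\{\pm g\}$ with $g\in\bbF_Q^\times$. Thus $Q^*=\frac{Q-1}2$ when $Q$ is odd, and $Q^*=Q-1$ when $Q$ is even. Suppose that each vertex $x$ of a real projection has a \textit{label} $\varphi(x)\in\bbF_Q$. The \textit{load} on $\pm g$ is the total weight of the edges $xy$ with $\varphi(x)-\varphi(y)\in\{\pm g\}$.

\begin{definition}
A real projection is \textit{balanced over $\bbF_Q$} if it can be labeled so that the load on $0$ is zero and the other $Q^*$ loads are equal.
\end{definition}

For example, take the direct sum of two $3\times3$ matrices with all entries $\frac13$, and label its vertices $1,3,9$ and $2,6,5$. This is balanced over $\bbF_{13}$ because these two sets form a difference family. Its modulates are the $\ECTFF(6,13,2)$ of~\cite{FMW}. More general ECTFFs that consist of a single orbit of an abelian group are characterized in~\cite{FIJM}.

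We instead combine many orbits. For a small example, consider the three $3\times3$ matrices that have $\frac12$ in every entry of one $2\times2$ principal submatrix and are zero elsewhere. Each is balanced over $\bbF_3$, and their graphs are the three edges of a triangle. Their nine modulates form the familiar $\ECTFF(3,9,1)$. The next result generalizes this. Its use of edge-disjoint supports is modeled on the Steiner equiangular tight frames of~\cite{FMT}.

\begin{theorem}
\label{thm.glue}
Let $\bfP_1,\dotsc,\bfP_V$ be real $D\times D$ projections of rank $R$ with pairwise edge-disjoint graphs, where $\bfP_v$ has diagonal $\bft_v$ and is balanced over $\bbF_{Q_v}$. Put $N:=\sum_vQ_v$ and $\lambda:=\frac{NR(D-R)}{D(N-1)}$. If
\begin{equation}
\label{eq.diagonals}
\ip{\bft_u}{\bft_v}=\tfrac{R^2}D-\tfrac\lambda N+\tfrac{\lambda}{Q_v}\delta_{u,v},\quad\forall\,u,v\in[V],
\end{equation}
then an $\ECTFF(D,N,R)$ exists. It is real if every $Q_v$ is even.
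\end{theorem}

\begin{proof}
Let $\varphi_v$ be the labeling of $\bfP_v$. For each additive character $\chi$ of $\bbF_{Q_v}$, define
\[
\bfP_{v,\chi}(x,y):=\chi(\varphi_v(x)-\varphi_v(y))\bfP_v(x,y).
\]
This is a conjugate of $\bfP_v$ by a diagonal unitary, and is real when $Q_v$ is even. If $u\neq v$, edge-disjointness gives $\Tr(\bfP_{u,\chi}\bfP_{v,\chi'})=\ip{\bft_u}{\bft_v}=\frac{R^2}D-\frac\lambda N$.

For $g\neq0$, the sum of $\bfP_v(x,y)^2$ over all ordered pairs with $\varphi_v(x)-\varphi_v(y)=g$ is independent of $g$. By~\eqref{eq.row} and~\eqref{eq.diagonals}, it equals $(R-\norm{\bft_v}^2)/(Q_v-1)=\lambda/Q_v$. Hence, for $\chi\neq\chi'$,
\[
\Tr(\bfP_{v,\chi}\bfP_{v,\chi'})
=\norm{\bft_v}^2+\tfrac\lambda{Q_v}\sum_{g\neq0}\chi(g)\overline{\chi'(g)}
=\tfrac{R^2}D-\tfrac\lambda N.
\]
Since $\frac{R^2}D-\frac\lambda N=\frac{R(NR-D)}{D(N-1)}$, these $N$ projections attain equality in~\eqref{eq.simplex}.
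\end{proof}

A nondiagonal balanced projection has at least $Q^*$ edges, and only $\binom D2$ edges are available. Theorem~\ref{thm.glue} can thus approach Gerzon's bound only if the projections have barely more than $Q^*$ edges.

\section{Balanced projections with few edges}

Throughout this section, $\eps\in(0,\frac12)$ is fixed, $\gamma\in[\eps,1-\eps]$ is arbitrary, and
\[
\beta:=\gamma(1-\gamma)\in[\tfrac\eps2,\tfrac14],\qquad B:=24\lceil\tfrac2\eps\rceil.
\]
No constant below depends on $\gamma$. We first construct banded projections, and then modify them in three ways. The first makes most edges have exactly the desired load as their weight. The second completes the loads that fall short. The third transfers load from one difference to another.

\subsection{Banded projections}

The following construction by overlapping blocks is in the spirit of spectral tetris~\cite{CFMWZ}.

\begin{theorem}
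\label{thm.band}
Every vector $\bft$ with entries in $[\frac\eps2,1-\frac\eps2]$ and integer sum is the diagonal of a real projection $\bfP$ with $\bfP(x,y)=0$ whenever $|x-y|>B$.
\end{theorem}

\begin{proof}
Let $k:=\lceil\frac2\eps\rceil$. If $\bft$ has fewer than $8k$ entries, apply fact~(a). Otherwise, cut the indices into consecutive blocks whose lengths lie in $[4k,8k)$. At each cut, match the $2k$ indices $x$ just before it with the $2k$ indices $y$ just after it, and let $f$ be the fractional part of the sum of all entries of $\bft$ before it. If $k$ of the matched pairs satisfy $\bft(x)\leq\bft(y)$, move $\frac fk$ from $\bft(x)$ to $\bft(y)$ in each of $k$ such pairs. If not, move $\frac{1-f}k$ from $\bft(y)$ to $\bft(x)$ in each of $k$ pairs with $\bft(x)>\bft(y)$.

The new vector has entries in $[0,1]$ and an integer sum on every block, and so is the diagonal of a block-diagonal real projection. On each altered pair, this projection has a diagonal principal submatrix whose entries have sum $\bft(x)+\bft(y)$ and enclose both $\bft(x)$ and $\bft(y)$. A rotation of the pair therefore restores these two values. After all of these disjoint pairs are rotated, every edge joins blocks that are at most two apart.
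\end{proof}

For any $n\geq B$, we can thus find a banded $n\times n$ projection $\bfC$ whose diagonal is $\gamma$, except that its last $B$ entries are changed by at most $\frac1{2B}$ to make the trace an integer. We call $\bfC$ a \textit{chain}, its indices \textit{sites}, and the last $B$ sites its \textit{tail}. Given $m\times m$ orthogonal matrices $\bfU_x$, the block matrix with blocks
\[
\bfC(x,y)\bfU_x^\rmT\bfU_y^{}
\]
is a projection with the same diagonal as $\bfC\otimes\bfI$. We call it a \textit{twist} of $\bfC$ of \textit{multiplicity} $m$. Its tail consists of the $mB$ vertices that lie over the tail of $\bfC$.

Let $\bfH_k$ denote a real Hadamard matrix of order $k$, scaled to be orthogonal. If $\Delta$ is a power of $4$, take $B+1$ tensor factors of dimension $\sqrt\Delta$. Let $\bfU_x$ act as $\bfH_{\sqrt\Delta}$ on factor number $x\bmod(B+1)$, and as the identity on the others. We call this twist the \textit{$\Delta$-spread} of $\bfC$. In the block over an edge of weight $w$, each row has exactly $\Delta$ nonzero entries, each with square $w/\Delta$.

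\subsection{Making most weights equal}

\begin{theorem}
\label{thm.flat}
For every $\eta\in(0,1)$ there exists $\nu_0=\nu_0(\eps,\eta)>0$ with the following property. If $0<\nu_1\leq\nu\leq\nu_0$, then every chain has a twist, of multiplicity depending only on $\eps$, $\eta$ and $\nu_1$, in which:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item every edge has weight at most $\nu$;
\item every vertex outside the tail lies on at most $(1+\eta)\frac\beta\nu$ edges, at least $(1-\eta)\frac\beta\nu$ of which have weight exactly $\nu$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a power of two $k$ and a number $c\in(0,1)$ such that $\rho:=(1+\frac1k)^{4B}$ satisfies
\[
\rho(1+\tfrac{4Bc}\eps)\leq1+\eta,\qquad\rho^{-1}(1-\tfrac{4Bc}\eps)\geq1-\eta.
\]
Hadamard matrices exist in all orders $2^i12^j$. Since $\log12/\log2$ is irrational, the ratios of consecutive such orders tend to $1$. Hence there is $p_0\in(0,1)$ such that, for every $p\in(0,p_0]$, some such order $l$ satisfies $\frac1{k+1}\leq pl\leq\frac1k$. Let $\cos^2\theta=klp$, and so $\sin^2\theta\leq lp$. The matrix
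\[
\bfW_p:=\begin{bmatrix}\cos\theta\,\bfH_k&\sin\theta\,\bfI\\-\sin\theta\,\bfI&\cos\theta\,\bfH_k^\rmT\end{bmatrix}\otimes\bfH_l
\]
is orthogonal and has order at most $\frac2p$. All of its squared entries are at most $p$. Each row and column has at most $(k+1)l\leq(1+\frac1k)\frac1p$ nonzero entries, at least $kl\geq(1+\frac1k)^{-1}\frac1p$ of which have square $p$.

We now assign a number $p_\calS$ to every set $\calS$ that is either an edge of the chain or a single site. For an edge $e$ of weight $w_e$ and a site $x$, let
\[
w_e':=\max\{w_e,c\},\qquad p_e:=p_0\sqrt{w_e'},\qquad p_{\{x\}}:=p_0\sqrt\nu\,\prod_{e\ni x}p_e^{-1}.
\]
If $\nu\leq\nu_0:=(p_0^2c)^{2B}$, then all of these numbers lie in $[p_0\sqrt{\nu_1},p_0]$. Give the set $\{x,x+i\}$, where $0\leq i\leq B$, the color $(x\bmod(2B+1),i)$. Distinct sets that meet a common edge then have distinct colors. Take one tensor factor for each color, of dimension $\lceil2/(p_0\sqrt{\nu_1})\rceil!$. For each $\calS\ni x$, let $\bfU_x$ act as $\bfW_{p_\calS}\otimes\bfI$ on the factor for the color of $\calS$. Let it act as the identity on the remaining factors.

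For an edge $e=xy$, the factor belonging to $e$ cancels in $\bfU_x^\rmT\bfU_y^{}$. What remains is one factor $\bfW_{p_\calS}$, or its transpose, for each of the at most $4B$ sets that contain exactly one of $x$ and $y$. The product of their numbers $p_\calS$ is $(p_0\sqrt\nu)^2/p_e^2=\nu/w_e'$. Thus every squared entry of the block over $e$ is at most $\nu w_e/w_e'\leq\nu$, and each of its rows has at most $\rho w_e'/\nu$ nonzero entries. If $w_e\geq c$, then at least $\rho^{-1}w_e/\nu$ entries in each row have square $\nu$. To obtain (ii), sum over the at most $2B$ edges at $x$, whose weights add up to $\beta\geq\frac\eps2$ by~\eqref{eq.row}.
\end{proof}

\subsection{Completing loads exactly}

Next, consider a collection of \textit{bins}, each with a \textit{deficit} in $[0,\nu]$. We wish to place edges into each bin whose total weight equals its deficit. There will be far more bins than vertices, and so we require most bins to come in batches that can be treated together.

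\begin{theorem}
\label{thm.fill}
Let $\Delta$ be a power of $4$ with $\Delta\nu\geq2(B+1)$, and let $M:=2\Delta^{(B+3)/2}$. Suppose that $n$ bins are partitioned into \emph{jobs}, each of which is either a single bin or a \emph{batch} of $M$ bins with a common deficit. Suppose that at least half of the jobs are batches with deficit $\nu$.

Then there is a twisted chain of multiplicity $M/\Delta$, with at most $C_\eps\Delta\nu n$ edges, each of weight at most $1/\Delta$, such that all but at most $3B^2M$ of its edges can be placed into the bins so as to meet every deficit exactly. No placed edge meets the tail. Here $C_\eps$ depends only on $\eps$.
\end{theorem}

\begin{proof}
Define the \textit{demand} of a job with deficit $d$ to be $\Delta d$ for a batch, and $\Delta d/M$ for a single bin. List the demands as $d_1\leq\dotsb\leq d_K$. Their sum $\Omega$ satisfies
\[
(B+1)K\leq\Omega\leq\Delta\nu n/M.
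\]
Let $h:=\lfloor2\Omega/\beta\rfloor$, and take a chain with $h+2B+1$ sites. By~\eqref{eq.row}, the edges among its first $h$ sites weigh at most $\Omega$ in total. The edges that avoid its tail weigh at least $\Omega$ in total, and at most $\beta$ each. Hence some set $\calE$ of edges between these two sets has weight in $[\Omega,\Omega+\beta]$. The sites $x_k:=(B+1)k$, $k\in[K]$, are pairwise nonadjacent. All of their edges lie in $\calE$, since $x_K+B\leq2\Omega\leq h$.

Form the $\Delta$-spread of this chain, with one additional tensor factor $\bbR^2$. On that factor, let $\bfU_{x_k}$ be the rotation by an angle $\theta_k$, and let all other $\bfU_x$ be the identity. Regard an edge of weight $w$ at $x_k$ as two \textit{pieces}, of weights $w\cos^2\theta_k$ and $w\sin^2\theta_k$. Regard every other edge of the chain as one piece. A piece of weight $w>0$ then corresponds to exactly $M$ edges of the twist, each of weight $w/\Delta$. When a piece is assigned to a batch, we put one of these edges into each of its bins. When it is assigned to a single bin, we put all of them there. It thus suffices to assign pieces of total weight $d_k$ to the $k$th job.

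We treat the jobs in order. At step $k$, the \textit{pool} consists of the unassigned pieces of those edges of $\calE$ that avoid $x_k,\dotsc,x_K$. Its weight is at least
\[
\Omega-\sum_{i<k}d_i-(K-k+1)\beta=d_k-\beta+\sum_{i>k}(d_i-\beta)\geq d_k-\beta,
\]
because the demands are nondecreasing and their mean exceeds $\beta$. Assign to job $k$ a maximal subset of the pool of weight at most $d_k$. This falls short of $d_k$ by at most $\beta$. The sine pieces at $x_k$ weigh $\beta\sin^2\theta_k$ in total. Choose $\theta_k$ so that they make up the shortfall, and assign them to job $k$ as well.

At step $K$ the pool weighs at most $d_K$, and so is used up. The only unassigned pieces are then the cosine pieces at $x_K$ and the edges outside $\calE$. There are at most $2B+B(2B+1)\leq3B^2$ of these. Finally, the twist has at most $2B(h+2B+1)M$ edges. This is at most $C_\eps\Delta\nu n$, since $hM\leq4\Delta\nu n/\eps$ and $M\leq n$.
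\end{proof}

\subsection{Transferring load}
\label{sec.channel}

Let $xy$ be an edge of weight $w$ in a real projection $\bfP$, and write $z_1,z_2$ for the two copies of a vertex $z$ in $\bfP\otimes\bfI_2$. Given $c,g,g'\in\bbF_Q$, use the labels
\begin{equation}
\label{eq.valve}
\varphi(y_1)=c,\quad\varphi(y_2)=c+g',\quad\varphi(x_1)=c+g,\quad\varphi(x_2)=c+g+g',
\end{equation}
and require $\varphi(z_1)=\varphi(z_2)$ for every neighbor $z\neq x$ of $y$. Now rotate $\{y_1,y_2\}$ by an angle $\theta$. For such $z$, the edges $y_iz_1$ and $y_iz_2$ have the same label difference, and their total weight does not depend on $\theta$. The only contributions to the loads that depend on $\theta$ thus come from the four edges $x_iy_j$. Writing $\sin^2\theta=\frac12+\frac\tau{2w}$, where $|\tau|\leq w$, they contribute
\[
w-\tau\ \text{ to }\pm g,\qquad\tfrac12(w+\tau)\ \text{ to }\pm(g-g'),\qquad\tfrac12(w+\tau)\ \text{ to }\pm(g+g').
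\]
We call this configuration a \textit{valve}.

Take a second valve, on a distant edge of weight $w'$, with $g$ and $g'$ interchanged and with parameter $-\tau$. The terms in $\tau$ on $\pm(g-g')$ and $\pm(g+g')$ cancel, while $\pm g$ receives $w-\tau$ and $\pm g'$ receives $w'+\tau$. We call this pair of valves a \textit{channel} from $g$ to $g'$. Relative to its \textit{rest state} $\tau=0$, it transfers any chosen amount $\tau$ with $|\tau|\leq\min\{w,w'\}$ from the load on $\pm g$ to the load on $\pm g'$. It changes no other load and no diagonal entry.

\subsection{The construction}

We now combine these tools. We caution that the order of the quantifiers in the next result matters. Its graph is chosen before the diagonal, because in Section~5 we can choose the diagonals only after the graphs have been packed.

\begin{theorem}
\label{thm.balanced}
If $A$ is sufficiently large in terms of $\eps$, then there exist an odd integer $E$ and a constant $C$ such that the following holds for all sufficiently large $D$. Let $Q\in[AD,2AD]$ be a prime power such that $Q^*$ is an odd multiple of $E$, let $\gamma\in[\eps,1-\eps]$, and let $\nu>0$.

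Then there exist a graph $\Gamma$ on $[D]$, with maximum degree at most $C$ and at most $(1+\eps)Q^*$ edges, and a set $\calZ$ of at least $D/C$ vertices, with the following property. If $\bft\in\bbR^D$ has integer sum, equals $\gamma$ outside $\calZ$, and satisfies
\begin{equation}
\label{eq.admissible}
\norm{\bft-\gamma\bfone}_\infty\leq\tfrac\eps2,\qquad
\norm{\bft-\gamma\bfone}_1\leq\tfrac1\eps,\qquad
\sum_x\bft(x)[1-\bft(x)]=2\nu Q^*,
\end{equation}
then $\bft$ is the diagonal of a projection that is balanced over $\bbF_Q$ and whose graph is contained in $\Gamma$.
\end{theorem}

\begin{proof}
We may assume that some $\bft$ satisfies~\eqref{eq.admissible}. For large $D$, this implies
\begin{equation}
\label{eq.nu}
|2\nu Q^*-\beta D|\leq\tfrac1\eps,\qquad\tfrac\eps{10A}\leq\nu\leq\tfrac1A.
\end{equation}
Write $Q^*=ES$, and let $\omega\in\bbF_Q^\times$ have order $S$. Since $S$ is odd, $\pm\langle\omega\rangle$ has index $E$ in $\bbF_Q^\times$. Moreover, as $j$ runs from $0$ to $S-1$, the sets $\{\pm\omega^jg\}$ partition the coset of $g$.

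We will divide $[D]$ into $S$ \textit{cells}. Each contains a copy of one bounded projection, the \textit{template}, whose labels are multiplied by $\omega^j$ in cell $j$. An edge of the template then contributes equally to all loads in one coset. The remaining vertices form a \textit{reservoir}, which accommodates the exact values of $D$ and $\bft$. The reservoir contributes irregular loads, which we even out with channels.

\smallskip\noindent\textit{Step 1: the constants.}
Let $\Delta_1$ be the least power of $4$ that is at least $5/\nu$, let $\delta:=\eps/(4B\Delta_1)$, and let $\Delta_2$ be the least power of $4$ that is at least $1/\delta$. Then
\[
2(B+1)\leq\Delta_2\nu\leq320B/\eps.
\]
Choose $\eta\in(0,\frac1{10})$, depending only on $\eps$, such that $6\eta C_\eps\cdot320B/\eps\leq\frac\eps2$. We require $A\geq1/\nu_0(\eps,\eta)$. Let $M:=2\Delta_2^{(B+3)/2}$. The template will be the direct sum of:
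\begin{enumerate}
\renewcommand{\labelenumi}{(\Roman{enumi})}
\item the $\Delta_1$-spread of a chain, tensored with $\bfI_2$ and equipped with channels;
\item $M$ copies of a twisted chain from Theorem~\ref{thm.flat};
\item a twisted chain from Theorem~\ref{thm.fill}, with $\Delta=\Delta_2$.
\end{enumerate}
Call an edge of the template \textit{loose} if it meets a tail or is an unplaced edge of (III), and \textit{fixed} otherwise. Let $\calB$ consist of all tail vertices and all endpoints of loose edges. By~\eqref{eq.nu}, all multiplicities are bounded in terms of $\eps$ and $A$. Hence $\#(\calB)\leq m$ for some $m=m(\eps,A)$, whatever the lengths of the chains may be. Likewise, $\delta$ is bounded below in terms of $\eps$ and $A$.

Choose an integer $L$ that is large in terms of $\eps$, $m$ and this lower bound. Then choose $r$ such that $2^r\geq\max\{32L^2,2L/\delta\}$ for all possible $\delta$, and put $W:=\beta L$. The odd integer $E$ is large in terms of all of these, and $D$ is large in terms of $E$. Below, $O(1)$ denotes a quantity that is bounded independently of $E$ and $D$.

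\smallskip\noindent\textit{Step 2: the channels.}
For now, labels are linear forms over $\bbF_Q$ in a set of indeterminates. The \textit{form} of an edge is the difference of its labels, up to sign. Take indeterminates $u_{i,k}$ for $i\in\{0,1\}^r$ and $0\leq k\leq r+1$, and let $i^{(k)}$ be $i$ with its $k$th bit changed. We want the channels
\begin{equation}
\label{eq.network}
u_{i,k-1}\to u_{i,k},\quad u_{i,k-1}\to u_{i^{(k)},k}\quad(1\leq k\leq r),\qquad
u_{i,r}\to u_{i,r+1},\quad u_{i,r+1}\to\omega u_{i,r}.
\end{equation}
In a $\Delta_1$-spread, every vertex outside the tail lies on an edge of weight at least $\beta/(2B\Delta_1)\geq\delta$. In the spread of a chain of suitable length $O(1)$, we can thus choose two such edges for each channel, all at graph distance at least $3$ from one another and from the tail. Tensor with $\bfI_2$ and install the valves on these edges, using a new indeterminate $c$ in each instance of~\eqref{eq.valve}. Label every other vertex $z$ with a new indeterminate $a_z$, except that two copies of a vertex share one when a valve requires it. With all channels at rest, this defines (I).

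Among the forms of the fixed edges of (I), any two proportional ones have ratio in $\{\pm1,\pm\omega^{\pm1}\}$. Create one bin for each proportionality class, and put the corresponding edges into it. In the bin of each $u_{i,r}$, also \textit{reserve} the weight $2^{-r}W\leq\delta$. The bin of $u_{i,k}$ serves at most four channels, and so holds at most $5/\Delta_1\leq\nu$, counting any reserved weight. Each other bin holds either edges with forms $g\pm g'$ from a single channel, or edges that lie over a single edge of the spread. It therefore holds at most $2/\Delta_1$.

\smallskip\noindent\textit{Step 3: the rest of the template.}
Add empty bins until there are $E$ bins in all. The deficit of a bin is $\nu$ minus what it holds. Choose the length of the chain in (II) so that $\frac\beta{2\nu}$ times the number of vertices of (II) is $(1-5\eta)E+O(1)$. Let (II) have $F$ fixed edges of weight $\nu$, and $F'$ lighter fixed edges. For large $E$, Theorem~\ref{thm.flat} gives
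\[
F\geq(1-6\eta)E,\qquad F'\leq2\eta E,\qquad F+F'\leq(1-4\eta)E.
\]
Put each of these edges into an empty bin of its own.

We divide the other $E-F\leq6\eta E$ bins, those without an edge of (II) of weight $\nu$, into jobs. Since (II) consists of $M$ identical copies, the bins of its lighter edges form $F'/M$ batches. The $O(1)$ bins of Step~2 are single jobs. At least $4\eta E-O(1)$ bins are still empty, and we divide them into batches and fewer than $M$ single jobs. For large $E$, at least half of the jobs are thus batches with deficit $\nu$. Theorem~\ref{thm.fill} now provides (III), which has at most $\frac\eps2E$ edges and brings every bin to exactly $\nu$. Label each vertex $z$ of (II) and (III) with a new indeterminate $a_z$.

The template has at most $(1+\frac\eps2)E+O(1)$ edges, and its fixed edges weigh $E\nu-W$ in total. If it has $H$ vertices, then~\eqref{eq.row} gives $|\frac12\beta H-(E\nu-W)|\leq m$. By~\eqref{eq.nu}, we also have $|E\nu-\frac{\beta D}{2S}|\leq1$. Therefore
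\begin{equation}
\label{eq.room}
|\tfrac DS-H-2L|\leq\tfrac{2(m+1)}\beta\leq L-1.
\end{equation}

\smallskip\noindent\textit{Step 4: the graph and its labels.}
For $0\leq j<S$, let cell $j$ have $\lfloor(j+1)D/S\rfloor-\lfloor jD/S\rfloor$ vertices. Identify $H$ of them with the vertices of the template. The rest belong to the reservoir, and by~\eqref{eq.room} they number between $L$ and $3L$. Identify them with an initial segment of a list of $3L$ reservoir positions, each position $z$ having a new indeterminate $a_z$. Let $\calZ$ consist of the first reservoir vertex of every cell.

Let $\calB'$ be the union of $\calB$ and the reservoir positions, and so $\#(\calB')\leq4L$. We allow further edges in two kinds of \textit{slots}. The first is a pair of distinct $x,y\in\calB'$ that is not a fixed edge. It joins $x$ and $y$ within a cell, and has the form $a_x-a_y$. The second is any ordered pair $(x,y)$ from $\calB'$. It joins $x$ in a cell $j<S-1$ to $y$ in cell $j+1$, and has the form $a_x-\omega a_y$. In both cases, we attribute the edge to the cell that contains $x$.

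Let $\Gamma$ consist of the fixed edges and the slots of all cells, omitting those whose endpoints are absent. It has at most $S[(1+\frac\eps2)E+O(1)]\leq(1+\eps)Q^*$ edges. Its degrees are bounded independently of $D$, as is $D/\#(\calZ)=DE/Q^*$. This provides $C$.

There are at most $32L^2\leq2^r$ slots. Substitute their forms for distinct indeterminates $u_{i,0}$. Forms of fixed edges that were nonproportional remain so. Indeed, since $\omega^2\neq1$, the forms of the slots are nonzero, and are not proportional to one another or to the form $a_x-a_y$ of a fixed edge. Each form $u_{i,0}\pm u_{i',1}$ still involves $u_{i',1}$. Every other affected form is $c+h-a_z$, where $h$ is one of the four distinct forms $0,g,g',g+g'$ of~\eqref{eq.valve}, and $a_z$ does not occur in $h$ because $z\notin\calB$.

Match the $E$ bins with the $E$ cosets of $\pm\langle\omega\rangle$. Apply Theorem~\ref{thm.Weil} to one form from each proportionality class. This gives values of the indeterminates for which the form of every fixed edge lies in the coset of its bin. In particular, every $u_{i,k}$ is nonzero, and hence so is the form of every slot. Label each vertex of cell $j$ by $\omega^j$ times the value of the label of its position.

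With the channels at rest, the fixed edges now give load $\nu$ to every nonzero $\pm g$, except that each $\pm\omega^ju_{i,r}$ lacks the reserved amount $2^{-r}W$. Nothing so far depends on $\bft$.

\smallskip\noindent\textit{Step 5: the reservoir.}
Let $\bft$ be as in the statement. Give each tail vertex its own \textit{partner} among the reservoir vertices of its cell, outside $\calZ$. Prescribe a diagonal on the reservoir as follows: use $\bft$ on $\calZ$, use $2\gamma-d$ at the partner of a tail vertex with diagonal entry $d$, and use $\gamma$ elsewhere. These entries lie in $[\frac\eps2,1-\frac\eps2]$. Their sum is an integer, being the sum of $\bft$ minus $S$ times the rank of the template. Order the reservoir cell by cell, and apply Theorem~\ref{thm.band}. Take the direct sum of the result with the $S$ templates, and rotate each tail vertex with its partner by $\frac\pi4$.

This projection has diagonal $\bft$, and its fixed edges are unchanged. Since $L>B$, all of its other edges lie in slots, and $\calZ$ is independent.

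We next make the edges in slots light. Let $\calX_j$ consist of the tail and reservoir vertices of cell $j$ that are not in $\calZ$. They have diagonal entry $\gamma$ and degree at most $4B+2m+1$. By fact~(b), $\calX_j$ splits into independent sets of size at least $\lfloor(L-1)/(4B+2m+2)\rfloor$. Rotate all of these sets, for all $j$, one after another. Each rotation preserves the diagonal, the fixed edges and the independence of these sets, and keeps the other edges within slots. At each stage, the rows being rotated have at most $12L$ nonzero columns, each of norm at most $1$. Since $L$ is large, fact~(d) lets us choose the rotation so that every edge meeting the set has weight at most $\delta$.

In the end, every edge that meets some $\calX_j$ has weight at most $\delta$, because the last rotation to affect it ensured this. Any other edge in a slot is an unplaced edge of (III), and so has weight at most $1/\Delta_2\leq\delta$.

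\smallskip\noindent\textit{Step 6: balancing.}
Let $f_j(i)\in[0,\delta]$ be the weight, in cell $j$, of the slot with form $u_{i,0}$, taken to be zero if there is no such edge. It contributes to the load on $\pm\omega^ju_{i,0}$. Put
\[
W_j:=\sum_if_j(i),\qquad\sigma_j:=\sum_{l=0}^j(W_l-W),\qquad\sigma_{-1}:=0.
\]
The edges attributed to cells $0,\dotsc,j$ weigh $(j+1)E\nu+\sigma_j$ in total. By~\eqref{eq.row}, this also equals half the sum of $\bft(x)[1-\bft(x)]$ over those cells, plus half the weight of the edges between cells $j$ and $j+1$. By~\eqref{eq.admissible} and~\eqref{eq.nu}, the first of these two terms is within $1+\frac1\eps$ of $(j+1)E\nu$. The second is at most $L$. When $j=S-1$, they equal $SE\nu$ and $0$. Thus
\[
|\sigma_j|\leq2L\leq2^r\delta,\qquad\sigma_{S-1}=0.
\]

Let $f_j^0:=f_j$ and $f_j^k(i):=\frac12[f_j^{k-1}(i)+f_j^{k-1}(i^{(k)})]$, and so $f_j^r(i)=2^{-r}W_j$ for all $i$. For $1\leq k\leq r$, send $\frac12f_j^{k-1}(i)$ through each of the two channels of cell $j$ that leave $u_{i,k-1}$. Send $2^{-r}\sigma_j$ through each of its channels of the last two kinds in~\eqref{eq.network}. All of these amounts are at most $\delta$ in modulus, and so are allowed. Since the valves are far from the tails, no edge in a slot is affected.

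For $k\neq r$, what the slots and the transfers bring to $\pm\omega^ju_{i,k}$ equals what the transfers remove. The net amount that they bring to $\pm\omega^ju_{i,r}$ is
\[
2^{-r}(W_j-\sigma_j+\sigma_{j-1})=2^{-r}W,
\]
which is exactly what was reserved. Every nonzero $\pm g$ therefore has load $\nu$, and no edge has label difference $0$.
\end{proof}

\section{The existence of equichordal tight fusion frames}

It remains to pack the graphs of Theorem~\ref{thm.balanced}, and to find diagonals that satisfy~\eqref{eq.diagonals}.

\begin{theorem}
\label{thm.main}
For every $\eps\in(0,\frac12)$ there exist positive integers $D_0$, $A$ and $\ell$ such that the following hold whenever $D\geq D_0$ and $\eps\leq\frac RD\leq1-\eps$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item If $\eps\leq\frac N{D^2}\leq1-\eps$, then an $\ECTFF(D,N,R)$ exists.
\item If $\eps\leq\frac{2N}{D^2}\leq1-\eps$, and $N$ is divisible by a power of $2^\ell$ that lies in $[AD,2AD]$, then a real $\ECTFF(D,N,R)$ exists.
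\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm.balanced} with $\frac\eps2$ in place of $\eps$ and with a large integer $A\geq\frac8\eps$, obtaining $E$ and $C$. Let $\ell$ be the order of $2$ modulo $E$. Throughout, $D$ is large.

We first write $N=Q_1+\dotsb+Q_V$, where each $Q_v\in[AD,2AD]$ is a prime power and $Q_v^*$ is an odd multiple of $E$. In (b), let every $Q_v$ be the given power of $2^\ell$. In (a), use primes congruent to $2E+1$ modulo $4E$. By the prime number theorem for arithmetic progressions, the number of these in $[AD,2AD]$ has order $D/\log D$. By fact~(c) of Section~2, every integer beyond $O(D\log D)$ is a sum of them, including $N$. In both cases,
\[
\tfrac\eps2D^2\leq N\leq D^2,\qquad\tfrac{\eps}{4A}D\leq V\leq D,\qquad\sum_vQ_v^*\leq\tfrac12(1-\eps)D^2.
\]
With $\lambda$ as in Theorem~\ref{thm.glue}, define
\[
\kappa:=(\tfrac{\lambda N}D)^{\frac12},\qquad\gamma:=\tfrac RD-\tfrac\kappa N,\qquad
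\nu_v:=\tfrac{\lambda(Q_v-1)}{2Q_v^{}Q_v^*},\qquad y_v:=\tfrac{DQ_v}N.
\]
Since $\lambda\leq\frac D2$, we have $\kappa\leq D$, and so $\gamma\in[\frac\eps2,1-\frac\eps2]$. Also $A\leq y_v\leq4A/\eps$ and $\sum_vy_v=D$.

Let $\Gamma_v$ and $\calZ_v$ be given by Theorem~\ref{thm.balanced} for $Q_v$, $\gamma$ and $\nu_v$. These graphs have at most $\frac12(1-\frac\eps2)D^2$ edges in total. Put $\zeta:=1/C$ and $\xi:=\zeta\eps/(8A)$. Choose a positive integer $J$ with $(1-\zeta^2)^J\leq\frac\xi2$, and let
\[
\alpha:=\min\{\tfrac\eps4,\tfrac{\zeta^2}2,\tfrac1{2J},\tfrac\xi{2^{J+1}}\}.
\]
Use Theorem~\ref{thm.packing} to make the graphs edge-disjoint on $[D]$. Every vertex then lies in more than $\xi D$ of the sets $\calZ_v$.

Let $s_v:=y_1+\dotsb+y_v$. Put $p_1:=\lfloor s_1\rfloor$, and $p_v:=\lfloor s_v\rfloor-\lfloor s_{v-1}\rfloor-2$ for $v>1$. These integers are positive and bounded independently of $D$, and $\sum_vp_v+2(V-1)=D$. We claim that $[D]$ can be partitioned into sets of $p_v$ \textit{private} vertices from $\calZ_v$, for $v\leq V$, and pairs of \textit{shared} vertices from $\calZ_v\cap\calZ_{v+1}$, for $v<V$.

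This asks for distinct representatives for $D$ requests, and so we check Hall's condition for a nonempty set $\calS$ of them. Each request accepts at least $\frac12\zeta^2D$ vertices, and so we may assume that $\#(\calS)>\frac12\zeta^2D$. Then $\calS$ includes requests with $J$ distinct indices $v<V$, no two of them consecutive. Each accepts all of $\calZ_v\cap\calZ_{v+1}$. By inclusion-exclusion and Theorem~\ref{thm.packing}(i), these $J$ sets cover all but at most $[(1-\zeta^2)^J+2^J\alpha]D\leq\xi D$ vertices. We may thus assume that $\#(\calS)>(1-\xi)D$. Now fewer than $\xi D$ indices have no private request in $\calS$, and so every vertex is accepted by some member of $\calS$. This proves the claim.

Define $\bfb_v\in\bbR^D$ to be $1$ on the private vertices of index $v$. On the pair shared by $v$ and $v+1$, with $f:=s_v-\lfloor s_v\rfloor$, let $\bfb_v$ take the two values
\[
\tfrac f2\pm(\tfrac f2-\tfrac{f^2}4)^{\frac12},
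\]
and let $\bfb_{v+1}$ equal $1-\bfb_v$. All other entries are zero. On this pair, the sum and the sum of squares of $\bfb_v$ both equal $f$, and those of $\bfb_{v+1}$ both equal $2-f$. The inner product of $\bfb_v$ and $\bfb_{v+1}$ is $f-f=0$. Hence the vectors $\bfb_v$ are orthogonal, $\bfb_v$ is supported in $\calZ_v$, and
\[
\ip{\bfb_v}{\bfone}=\norm{\bfb_v}^2=y_v,\qquad\norm{\bfb_v}_\infty\leq2,\qquad\norm{\bfb_v}_1\leq y_v+4\leq2y_v.
\]

Finally, let
\[
\bft_v:=\gamma\bfone+\tfrac\kappa{Q_v}\bfb_v=\tfrac RD\bfone+\kappa(\tfrac1{Q_v}\bfb_v-\tfrac1N\bfone).
\]
The last term is orthogonal to $\bfone$. Thus $\bft_v$ has sum $R$, and
\[
\ip{\bft_u}{\bft_v}=\tfrac{R^2}D+\tfrac{\kappa^2D}N(\tfrac1{Q_v}\delta_{u,v}-\tfrac1N),
\]
which is~\eqref{eq.diagonals}. In particular, $\sum_x\bft_v(x)[1-\bft_v(x)]=\lambda(1-\frac1{Q_v})=2\nu_vQ_v^*$. Moreover,
\[
\norm{\bft_v-\gamma\bfone}_\infty\leq\tfrac2A\leq\tfrac\eps4,\qquad
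\norm{\bft_v-\gamma\bfone}_1\leq2(\tfrac{\lambda D}N)^{\frac12}\leq\tfrac2\eps.
\]
Theorem~\ref{thm.balanced} therefore gives a projection with diagonal $\bft_v$, and so rank $R$, that is balanced over $\bbF_{Q_v}$ and whose graph lies in $\Gamma_v$. Theorem~\ref{thm.glue} completes the proof.
\end{proof}

\begin{corollary}
\label{cor.density}
\leavevmode
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item Among the pairs $(N,R)$ with $1<N\leq D^2$ and $0<R<D$, the proportion for which an $\ECTFF(D,N,R)$ exists tends to $1$ as $D\to\infty$.
\item If $\frac RD$ stays bounded away from $0$ and $1$, then the largest $N$ for which an $\ECTFF(D,N,R)$ exists is $(1-o(1))D^2$.
\item For every $(a,b)\in[0,1]^2$, there is a sequence of real $\ECTFF(D,N,R)$ with $D\to\infty$, $\frac RD\to a$ and $N/\binom{D+1}2\to b$.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (a) and (b) follow from Theorem~\ref{thm.main}(a) and Gerzon's bound, since $\eps$ is arbitrary. For (c), the set of attainable limits is closed, and so we may assume that $a,b\in(\eps,1-\eps)$ for some $\eps>0$. Let $Q$ run through the powers of $2^\ell$. Apply Theorem~\ref{thm.main}(b) with $D=\lfloor Q/A\rfloor$, $R=\lfloor aD\rfloor$ and $N=Q\lfloor bD^2/(2Q)\rfloor$.
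\end{proof}

These results also determine the asymptotic size of a complete version of the catalog in~\cite{FMW}. For large $D$, every triple in~\eqref{eq.main} with $R\leq\frac D2$ is minimal. By Theorem~3.5 of~\cite{FMW}, these triples lie in distinct, infinite Naimark-spatial orbits, all of whose members are parameters of ECTFFs. Together with Gerzon's bound, this shows that the number of orbits of ECTFF parameters whose minimal point has dimension $D$ is $(\frac12+o(1))D^3$.

We conclude with what our method leaves open. We have not estimated $D_0$, and the proof makes it very large. The method does not reach the boundary of the square in~\eqref{eq.main}, such as bounded $R$ or $N=D^2$. Further obstructions do occur there: for $R=1$, there is a gap just below Gerzon's bound~\cite{FJM}. Finally, the arithmetic hypothesis in Theorem~\ref{thm.main}(b) arises only because real characters force $Q$ to be a power of $2$. We expect that it can be removed, but have not proved this.

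\begin{thebibliography}{99}

\bibitem{Appleby} D.~M.~Appleby, Symmetric informationally complete measurements of arbitrary rank, Opt. Spectrosc. 103 (2007) 416--428.

\bibitem{BFJM} W.~J.~Brinkley, M.~Fickus, J.~Jasper, D.~G.~Mixon, Incoherent filter banks, arXiv:2610.05302 (2026).

\bibitem{CHRSS} A.~R.~Calderbank, R.~H.~Hardin, E.~M.~Rains, P.~W.~Shor, N.~J.~A.~Sloane, A group-theoretic framework for the construction of packings in Grassmannian spaces, J. Algebraic Combin. 9 (1999) 129--140.

\bibitem{CFMWZ} P.~G.~Casazza, M.~Fickus, D.~G.~Mixon, Y.~Wang, Z.~Zhou, Constructing tight fusion frames, Appl. Comput. Harmon. Anal. 30 (2011) 175--187.

\bibitem{CKM} H.~Cohn, A.~Kumar, G.~Minton, Optimal simplices and codes in projective spaces, Geom. Topol. 20 (2016) 1289--1357.

\bibitem{CHS} J.~H.~Conway, R.~H.~Hardin, N.~J.~A.~Sloane, Packing lines, planes, etc.: packings in Grassmannian spaces, Experiment. Math. 5 (1996) 139--159.

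\bibitem{EJ} S.~Ehard, F.~Joos, A short proof of the blow-up lemma for approximate decompositions, Combinatorica 42 (2022) 771--819; arXiv:2001.03506.

\bibitem{EG} P.~Erd\H{o}s, R.~L.~Graham, On a linear diophantine problem of Frobenius, Acta Arith. 21 (1972) 399--408.

\bibitem{FIJM} M.~Fickus, J.~W.~Iverson, J.~Jasper, D.~G.~Mixon, Harmonic Grassmannian codes, Appl. Comput. Harmon. Anal. 65 (2023) 1--39.

\bibitem{FJM} M.~Fickus, J.~Jasper, D.~G.~Mixon, The Singer-Zauner gap for equiangular tight frames, arXiv:2605.28738 (2026).

\bibitem{FMW} M.~Fickus, B.~R.~Mayo, C.~E.~Watson, Certifying the novelty of equichordal tight fusion frames, arXiv:2103.03192 (2021).

\bibitem{FMT} M.~Fickus, D.~G.~Mixon, J.~C.~Tremain, Steiner equiangular tight frames, Linear Algebra Appl. 436 (2012) 1014--1027.

\bibitem{HS} A.~Hajnal, E.~Szemer\'edi, Proof of a conjecture of P.~Erd\H{o}s, in: Combinatorial Theory and its Applications II, North-Holland, 1970, pp.~601--623.

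\bibitem{Horn} A.~Horn, Doubly stochastic matrices and the diagonal of a rotation matrix, Amer. J. Math. 76 (1954) 620--630.

\bibitem{KKOT} J.~Kim, D.~K\"uhn, D.~Osthus, M.~Tyomkyn, A blow-up lemma for approximate decompositions, Trans. Amer. Math. Soc. 371 (2019) 4655--4742.

\bibitem{LN} R.~Lidl, H.~Niederreiter, Finite Fields, 2nd ed., Cambridge University Press, 1997.

\bibitem{Wilson} R.~M.~Wilson, Cyclotomy and difference families in elementary abelian groups, J. Number Theory 4 (1972) 17--47.

\bibitem{Zauner} G.~Zauner, Quantum designs: Foundations of a noncommutative design theory, Ph.D. thesis, University of Vienna, 1999.

\end{thebibliography}
\end{document}
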